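\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{example}[theorem]{\sc Example}

\title{Euler obstructions and Milnor fibers\\ of arbitrary analytic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

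\begin{document}
\maketitle

\begin{abstract}
We give a formula for the local Euler obstruction of an arbitrary
complex analytic set in terms of Milnor fibers. For complete
intersections it reduces to a recent formula of Fernandes and Takeuchi,
which we thereby prove in every direction and without the Thom
condition. In general it contains a residual term, and we show that such
a term is unavoidable. We also prove an effective formula of
L\^e--Iomdin type for arbitrary ideals. It expresses every Euler
obstruction by Milnor numbers of isolated complete intersection
singularities.
\end{abstract}

\section{Introduction}
This paper has two goals. The first is to extend the formula of
Fernandes and Takeuchi \cite[Theorem 1.3]{FT26} for the Euler
obstructions of complete intersection (C.I.) varieties to all analytic
sets. The second is to express the Euler obstruction of any analytic set
by Milnor numbers of isolated C.I. singularities.
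The Euler obstruction $\Eu_Y$ of an analytic set $Y$ goes back to
Kashiwara \cite{Kas73} and MacPherson \cite{Mac74}. It is determined by
polar multiplicities \cite{LT81}, and also by the complex links of the
strata of a Whitney stratification \cite{Dub78}, \cite{Kas83},
\cite{BLS00}. For an isolated C.I. singularity it is the Euler
characteristic of the Milnor fiber of a generic hyperplane section.
In \cite{FT26} this classical fact was extended to C.I. varieties
$Y=f^{-1}(0)$ with non-isolated singular points, under two hypotheses.
The map $f$ has to satisfy the Thom condition in some direction $a$, and
$a$ has to avoid the tangent cones of the discriminants of $f$ and of
several of its linear sections. The authors of \cite{FT26} give a C.I.
for which no such direction exists, and they pose the problem of
extending their formula beyond C.I. varieties. We remove both hypotheses
and solve this problem.

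\medskip
We now fix the notation for our results. Let $X\subset\CC^n$ be a small
open neighborhood of the origin and
$f=(f_1,\ldots,f_r)\colon X\longrightarrow\CC^r$ a holomorphic map with
$f(0)=0$. We give $Y=f^{-1}(0)$ its reduced structure, assume that
$1\leq\dim Y<n$ at the origin, and set $d=n-\dim Y$. The set $Y$ need
not be pure dimensional; as usual $\Eu_Y$ is the sum of the Euler
obstructions of its irreducible components. We set
\[
Z_i=\{f_1=\cdots=f_i=0\},\qquad X=Z_0\supset Z_1\supset\cdots\supset Z_r=Y.
\]
For $q\in Y$ let $\ell$ be a generic affine function with $\ell(q)=0$
and put $H=\{\ell=0\}$. For $1\leq i\leq r$ and
$0<|\tau|\ll\e\ll1$ consider
\begin{equation}
\begin{aligned}
M^i_q&=B(q;\e)\cap Z_{i-1}\cap\{f_i=\tau\},\\
\widehat M^i_q&=B(q;\e)\cap Z_{i-1}\cap\{\ell f_i=\tau\},
\end{aligned}
\end{equation}
and set $M^0_q=B(q;\e)$. These are Milnor fibers of single functions on
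$Z_{i-1}$, so they always exist by L\^e's fibration theorem
\cite{Le77}. The set $M^i_q\cap H$ is the corresponding Milnor fiber of
$f|_H$. For $0\leq j\leq r$ we define the \emph{residual term}
\begin{equation}\label{eq-rho}
\rho^j_q=\sum_{i=j+1}^r\bigl\{\chi(\widehat M^i_q)-\chi(M^i_q)
+\chi(M^i_q\cap H)\bigr\}.
\end{equation}

Fix $0\leq j\leq d$ and consider the following normalization of the
equations:
\begin{itemize}
\item[$(\ast_j)$] $df_1\wedge\cdots\wedge df_j$ is non-zero at every
point of $Z_j\setminus Y$ and on a dense subset of $Y$.
\end{itemize}
It puts no restriction on $Y$. It is empty for $j=0$, and it is
automatic for a reduced C.I. with $j=r=d$. For any $Y$ it holds for all
$j\leq d$ after a generic linear change of a system of generators of the
ideal of $Y$ (Lemma \ref{lem-generic}). After such a change the Milnor
fibers above are moreover smooth.

All Whitney stratifications $Y=\bigsqcup_{\alpha\in A}Y_\alpha$ below
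are finite, have connected strata whose closures contain $0$, and have
$Y_{\alpha_0}=\{0\}$ as a stratum. We call such a stratification
\emph{$j$-adapted} if the constructible function
$q\longmapsto\chi(M^j_q)$ is constant on each stratum. Adapted
stratifications always exist, and every Whitney stratification is
$0$-adapted. Let $A'$ be the set of $\alpha\neq\alpha_0$ such that
$Y_\alpha$ is not open in $Y$. For $\alpha\in A'$ take a generic point
$p_\alpha\in Y_\alpha$ (Definition \ref{def-adm} says which points are
allowed). Take any normal slice $W_\alpha$ at $p_\alpha$, that is, an
affine subspace of dimension $n-\dim Y_\alpha$ transversal to $Y_\alpha$
there, and a generic hyperplane $H_\alpha\subset W_\alpha$ through
$p_\alpha$. We write $M^j_\alpha$ and $\rho^j_\alpha$ for the Milnor
fiber and the residual term of $f|_{W_\alpha}$ at $p_\alpha$.

\begin{theorem}\label{thm-main}
Let $Y=f^{-1}(0)$ be any analytic set as above, let $0\leq j\leq d$, and
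let $f$ satisfy $(\ast_j)$. Then for every $j$-adapted Whitney
stratification of $Y$ we have
\begin{equation}\label{eq-main}
\begin{aligned}
\Eu_Y(0)={}&\chi(M^j_0\cap H)-\rho^j_0\\
&-\sum_{\alpha\in A'}\bigl\{\chi(M^j_\alpha)
-\chi(M^j_\alpha\cap H_\alpha)+\rho^j_\alpha\bigr\}\cdot
\Eu_{\overline{Y_\alpha}}(0).
\end{aligned}
\end{equation}
\end{theorem}

The theorem applies again to the sets $\overline{Y_\alpha}$, which are
rarely complete intersections. Hence it determines $\Eu_Y(0)$ by
induction on the dimension. For $j=0$ it is the formula of Dubson and
Kashiwara, with the complex links replaced by Milnor fibers. For
$j=r=d$ the sum \eqref{eq-rho} is empty, and we obtain the following.

\begin{corollary}\label{cor-ci}
Let $Y=\{f_1=\cdots=f_d=0\}$ be a reduced C.I. and let $a\in\CC^d$ be
any non-zero vector. Set $M_{Y,q}=B(q;\e)\cap f^{-1}(\tau a)$ for
$0<|\tau|\ll\e\ll1$, and use the same notation for linear sections of
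$Y$. Then for every Whitney stratification of $Y$ on whose strata
$\chi(M_{Y,q})$ is constant we have
\begin{equation}\label{eq-ci}
\begin{aligned}
\Eu_Y(0)={}&\chi(M_{Y\cap H,0})\\
&-\sum_{\alpha\in A'}\bigl\{\chi(M_{Y\cap W_\alpha,p_\alpha})
-\chi(M_{Y\cap H_\alpha,p_\alpha})\bigr\}\cdot
\Eu_{\overline{Y_\alpha}}(0).
\end{aligned}
\end{equation}
\end{corollary}

This is the formula of \cite[Theorem 1.3]{FT26}, with no Thom condition
and no condition on discriminants. The stratifications and points used
there are among those allowed here (Remark \ref{rem-FT}).

\medskip
Our second result involves only isolated singularities. Let
$\mm\subset\SO_{\CC^n,0}$ be the maximal ideal and $I\subset\mm$ any
non-zero ideal, with zero set $Y$. For $N\geq1$ let $g_1,\ldots,g_n$ be
generic linear combinations of generators of $I+\mm^N$. By Bertini's
theorem $V_k=\{g_1=\cdots=g_k=0\}$ is an isolated C.I. singularity for
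$1\leq k\leq n$, and so is $V_k\cap H$ for $k<n$. Using their Milnor
numbers and the convention $\mu(V_n\cap H)=1$, we set
\begin{equation}\label{eq-theta}
\Theta_N(I)=\sum_{k=1}^n(-1)^{n-k}\bigl\{\mu(V_k)+\mu(V_k\cap H)\bigr\}.
\end{equation}
By the L\^e--Greuel formula (see \cite{Loo84}), the $k$-th brace is the
colength of the ideal generated by $g_1,\ldots,g_k$ and the
$(k+1)$-minors of the Jacobian matrix of $(g_1,\ldots,g_k,\ell)$. Let
$L_{Y,0}=B(0;\e)\cap Y\cap\{\ell=\tau\}$ be the complex link of $Y$.

\begin{theorem}\label{thm-iomdin}
For all sufficiently large $N$ we have
\begin{equation}\label{eq-iomdin}
\chi(L_{Y,0})=\Theta_{N+1}(I)-\Theta_N(I).
\end{equation}
It suffices that $N$ be at least every polar ratio of $I$ (Definition
\ref{def-polar}). If $I$ is generated by polynomials of degree
$\leq\delta$, it suffices that $N\geq(n\delta)^n$.
\end{theorem}

We denote the eventual value of the right-hand side of
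\eqref{eq-iomdin} by $\nu(I)$. Given a Whitney stratification of $Y$,
write $\alpha<\beta$ if
$Y_\alpha\subset\overline{Y_\beta}\setminus Y_\beta$. In this case let
$I_{\alpha\beta}$ be any ideal defining
$\overline{Y_\beta}\cap W_\alpha$ in a normal slice $W_\alpha$ at any
point of $Y_\alpha$, where $W_{\alpha_0}=X$.

\begin{corollary}\label{cor-closed}
For every analytic set $Y$ as above and every Whitney stratification of
it we have
\begin{equation}
\Eu_Y(0)=\sum_{k\geq0}\ \sum_{\beta_0>\beta_1>\cdots>\beta_k}\
\prod_{l=1}^k\bigl(\nu(I_{\beta_l\beta_{l-1}})-1\bigr),
\end{equation}
where the chains start at the strata $Y_{\beta_0}$ that are open in $Y$.
If $Y$ has an isolated singular point at the origin, then
$\Eu_Y(0)=\nu(I)$ for any ideal $I$ with zero set $Y$.
\end{corollary}

The last assertion extends the classical Milnor number formula to
isolated singularities that need not be C.I., Cohen--Macaulay or
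smoothable.

\medskip
One might hope for simpler statements than Theorem \ref{thm-main}. In
Section \ref{sec-ex} we show that three natural ones are false.
\begin{enumerate}
\item[(i)] Formula \eqref{eq-ci} does not extend unchanged to all
varieties, whatever definition of Milnor fibers of germs is chosen.
\item[(ii)] The sum over the strata cannot be replaced by the Euler
characteristics of the Milnor fibers of $f$ and its generic linear
sections at the origin, even for hypersurfaces.
\item[(iii)] Formula \eqref{eq-ci} fails for some Whitney
stratifications. An adapted one may have to move with the direction $a$.
\end{enumerate}

Like \cite{FT26}, we expand a nearby cycle function in Euler
obstructions. The computation of the coefficients by hyperplane sections
comes from L\^e \cite{Le73}; see \cite{Sab85}, \cite{DG14},
\cite{Zac24}, \cite{LNS25} and \cite{FKT26} for versions on singular
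spaces and for conormal cycles. Theorem \ref{thm-iomdin} is modeled on
the formulas of Iomdin \cite{Iom74}, L\^e \cite{Le80} and Massey
\cite{Mas95} for a single function. Its proof uses sums of A'Campo type
attached to ideals, which were studied by Aluffi \cite{Alu13}. A
different description of arbitrary subschemes by vanishing cycles, based
on Cayley hypersurfaces and aimed at Chern classes, is given in
\cite{Alu26}.

\section{Preliminary notions and results}
In this section we collect the known results that we need; see
\cite{BSS09}, \cite{Dim04} and \cite{Sch03} for background.
Constructible functions are complex analytically constructible and
integer valued, and $\one_S$ is the characteristic function of $S$. For
a proper holomorphic map $\pi$ we denote by $\pi_\ast$ the integration
along its fibers with respect to the Euler characteristic. We shrink $X$
around the origin whenever necessary.

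Let $u$ be a holomorphic function on a complex manifold. The nearby
cycle operator $\psi_u$ is the additive operator on constructible
functions such that for closed analytic sets $V$ we have
\[
\psi_u(\one_V)(q)=\chi\bigl(B(q;\e)\cap V\cap\{u=\tau\}\bigr)
\qquad(0<|\tau|\ll\e\ll1)
\]
if $u(q)=0$, and $\psi_u(\one_V)(q)=0$ otherwise. This is the stalkwise
Euler characteristic of the nearby cycle sheaf $\psi_u(\CC_V)$. It has
the following properties.
\begin{enumerate}
\item[(N1)] The function $\psi_u(\varphi)$ depends only on
$\varphi|_{\{u\neq0\}}$. For proper $\pi$ we have
$\psi_u\circ\pi_\ast=\pi_\ast\circ\psi_{u\circ\pi}$
(\cite{Ver81}, \cite[Section 4.2]{Dim04}).
\item[(N2)] Let $D=\bigcup D_i$ be a simple normal crossing divisor in a
manifold $T$ and $D_i^\circ=D_i\setminus\bigcup_{k\neq i}D_k$. If
$\dv(u)=\sum b_iD_i$ with $b_i\geq0$, then
$\psi_u(\one_{T\setminus D})=\sum b_i\one_{D_i^\circ}$ (A'Campo
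\cite{AC75}). Indeed, at a point lying on $k$ components, the part of
the Milnor fiber outside $D$ is homotopy equivalent to a disjoint union
of tori $(S^1)^{k-1}$.
\item[(N3)] Suppose that $V$ has a Whitney stratification in which
$V\cap\{u=0\}$ is a union of strata. Then $\psi_u(\CC_V)$ is
constructible for this stratification. If a submanifold $W$ is
transversal to all strata, then
$\psi_u(\CC_V)|_W\simeq\psi_{u|_W}(\CC_{V\cap W})$
(\cite[Section 4.2 and Lemma 4.3.4]{Sch03}).
\end{enumerate}
We also use the following properties of the Euler obstruction of an
analytic set $V$.
\begin{enumerate}
\item[(E1)] It equals $1$ on $V_{\rm reg}$ and is constant on the
connected strata of any Whitney stratification of $V$
(\cite[Chapter 8]{BSS09}).
\item[(E2)] If a submanifold $W$ is transversal to these strata, then
$\Eu_V|_W=\Eu_{V\cap W}$ (\cite[Lemma 1.1]{PP95}).
\item[(E3)] If $q\in V$ is not an isolated point and $\ell$ is a generic
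affine function vanishing at $q$, then $\psi_\ell(\Eu_V)(q)=\Eu_V(q)$
(\cite[Theorem 3.1]{BLS00}).
\end{enumerate}
They give the index formula of Dubson and Kashiwara in the following
form.

\begin{lemma}\label{lem-DK}
Let $\varphi$ be a function supported on $Y$ and constant on the strata
of a Whitney stratification $Y=\bigsqcup Y_\alpha$. Then
$\varphi=\sum_\alpha c_\alpha\Eu_{\overline{Y_\alpha}}$ with
\[
c_\alpha=\varphi(p_\alpha)-\psi_{\ell_\alpha}(\varphi|_{W_\alpha})(p_\alpha).
\]
Here $p_\alpha\in Y_\alpha$ is any point, $W_\alpha$ is any normal slice
at it, and $\ell_\alpha$ is a generic affine function on $W_\alpha$
vanishing at $p_\alpha$.
\end{lemma}

\begin{proof}
By (E1) the functions $\Eu_{\overline{Y_\beta}}$ are related to the
$\one_{Y_\beta}$ by a unitriangular matrix, so the expansion exists. By
(E2), near $p_\alpha$ we have
\[
\varphi|_{W_\alpha}=c_\alpha\one_{\{p_\alpha\}}
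+\sum_{\beta>\alpha}c_\beta\Eu_{\overline{Y_\beta}\cap W_\alpha}.
\]
The sets $\overline{Y_\beta}\cap W_\alpha$ have positive dimension at
$p_\alpha$, so (E3) gives the assertion.
\end{proof}

\begin{definition}
A \emph{model} is a proper holomorphic map $\pi\colon T\longrightarrow X$
from a manifold of pure dimension $\leq n$, together with a simple
normal crossing divisor $E=\bigcup E_i$ in $T$, such that
$\mm\SO_T=\SO_T(-\sum s_iE_i)$ for some $s_i\geq0$. The $E_i$ are smooth
but not necessarily connected. The \emph{function of the model} is
$\pi_\ast\one_{T\setminus E}$. The model \emph{resolves} an ideal $J$ if
$J\SO_T$ is zero or of the form $\SO_T(-\sum b_iE_i)$.
\end{definition}

\begin{lemma}\label{lem-model}
Let $\varphi$ be a constructible function on $X$ and fix finitely many
ideals. Near the origin, $\varphi$ is an integral linear combination of
$\one_{\{0\}}$ and of functions of models that resolve these ideals and
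map into the closure of the support of $\varphi$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the support. If $V$ is an
irreducible germ of positive dimension, Hironaka's theorem gives a model
resolving the ideals such that $\pi$ maps $T\setminus E$ isomorphically
onto a dense open subset of $V$. The support of
$\one_V-\pi_\ast\one_{T\setminus E}$ has smaller dimension.
\end{proof}

For a model we set $C=\{i\mid s_i>0\}$. Then
$\pi^{-1}(0)=\bigcup_{i\in C}E_i$, and these $E_i$ are compact. We write
$E_i^\circ$ and $E_{ik}^\circ$ for the complements of all the other
components in $E_i$ and in $E_i\cap E_k$. For a linear form $\ell$ we
have $\dv(\ell\circ\pi)=\sum s_iE_i+\tH$, where $\tH$ moves in a linear
system without base points. By Bertini's theorem, for generic $\ell$ the
divisor $E+\tH$ has simple normal crossings near $\pi^{-1}(0)$. We set
\begin{equation}
\chi_i=\chi(E_i^\circ\setminus\tH)\qquad(i\in C).
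\end{equation}

Finally we recall the logarithmic Gauss--Bonnet formula. Let $D$ be a
simple normal crossing divisor in a manifold $T$. Let $S$ be a compact
intersection of some of its components and $S^\circ$ the complement of
the other components in $S$. Then
\begin{equation}\label{eq-GB}
\chi(S^\circ)=\int_Sc\bigl(\Omega^1_T(\log D)^\vee\bigr).
\end{equation}
This follows from the usual Gauss--Bonnet formula by adjunction and
inclusion--exclusion (cf.\ \cite[Section 3]{Alu13}). It shows in
particular that $\chi_i$ does not depend on the generic form $\ell$.

\section{Some auxiliary results for nearby cycles}
In this section we prove two identities for arbitrary constructible
functions. The first is a form of L\^e's comparison between a Milnor
fiber and its hyperplane section \cite{Le73} (cf.\ \cite{Sab85},
\cite{DG14}, \cite{LNS25}). We give a proof that makes no use of
discriminants or of the Thom condition.

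\begin{proposition}\label{prop-hyp}
Let $\varphi$ be a constructible function on $X$ and $u$ a holomorphic
function with $u(0)=0$. Then for a generic linear form $\ell$ and
$H=\{\ell=0\}$ we have
\begin{equation}\label{eq-hyp}
\psi_\ell(\psi_u\varphi)(0)=\psi_u(\varphi\cdot\one_H)(0).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are additive in $\varphi$ and vanish for $\one_{\{0\}}$. By
Lemma \ref{lem-model} we may assume that $\varphi$ is the function of a
model resolving $(u)$. If $u\circ\pi=0$, both sides vanish. So let
$\dv(u\circ\pi)=\sum b_kE_k$.

We have $\varphi\cdot\one_H=\pi_\ast\one_{\tH\setminus E}$. By (N1), and
by (N2) on the manifold $\tH$, the right-hand side of \eqref{eq-hyp} is
\[
\sum_{k\in C}b_k\,\chi(E_k^\circ\cap\tH).
\]
Similarly $\psi_u\varphi=\sum_kb_k\,\pi_\ast\one_{E_k^\circ}$. For
$k\in C$ the function $\ell\circ\pi$ vanishes on $E_k$, so these terms
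are killed by $\psi_\ell$. For $k\notin C$ we apply (N2) to
$\ell\circ\pi$ on the manifold $E_k$. Thus the left-hand side of
\eqref{eq-hyp} is
\[
\sum_{i\in C}\sum_{k\notin C}s_ib_k\,\chi(E_{ik}^\circ\setminus\tH).
\]
Let $e_k$ and $h$ be the classes of $E_k$ and $\tH$ in $H^2(T)$, and set
$\gamma=c(\Omega^1_T(\log(E+\tH))^\vee)$. Since $u\circ\pi$ and
$\ell\circ\pi$ are global functions, we have $\sum_kb_ke_k=0$ and
$h=-\sum_{i\in C}s_ie_i$. For $i,k\in C$ we also have
$\int_{E_i}\gamma e_k=\int_{E_k}\gamma e_i$. By \eqref{eq-GB} the last
sum therefore equals
\begin{align*}
\sum_{i\in C}\sum_{k\notin C}s_ib_k\int_{E_i}\gamma e_k
&=-\sum_{i,k\in C}s_ib_k\int_{E_i}\gamma e_k
=-\sum_{i,k\in C}s_ib_k\int_{E_k}\gamma e_i\\
&=\sum_{k\in C}b_k\int_{E_k}\gamma h
=\sum_{k\in C}b_k\,\chi(E_k^\circ\cap\tH).\qedhere
\end{align*}
\end{proof}

The second identity is a direct consequence of A'Campo's formula.

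\begin{proposition}\label{prop-prod}
Let $u$ and $v$ be holomorphic functions vanishing at the origin. Then
for any constructible function $\varphi$ we have
\[
\psi_{uv}(\varphi)(0)=\psi_u(\varphi\cdot\one_{\{v\neq0\}})(0)
+\psi_v(\varphi\cdot\one_{\{u\neq0\}})(0).
\]
\end{proposition}

\begin{proof}
As before, we may assume that $\varphi$ is the function of a model
resolving $(u)$ and $(v)$. If $u\circ\pi$ or $v\circ\pi$ is zero, all
three terms vanish. Otherwise
$\varphi\cdot\one_{\{u\neq0\}}=\varphi\cdot\one_{\{v\neq0\}}=\varphi$.
By (N1) and (N2), for $w=u,v,uv$ we have
$\psi_w(\varphi)(0)=\sum_{i\in C}\ord_{E_i}(w\circ\pi)\,\chi(E_i^\circ)$,
and the orders add.
\end{proof}

\begin{corollary}\label{cor-rho}
For any $f$, any $q\in Y$ and any $0\leq j\leq r$ we have
$\rho^j_q=\psi_\ell(\one_{Z_j\setminus Y})(q)$.
\end{corollary}

\begin{proof}
Proposition \ref{prop-prod}, applied at $q$ to
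$\varphi=\one_{Z_{i-1}}$, $u=f_i$ and $v=\ell$, gives
\[
\chi(\widehat M^i_q)=\chi(M^i_q)-\chi(M^i_q\cap H)
+\psi_\ell(\one_{Z_{i-1}\setminus Z_i})(q).
\]
Now sum over $j<i\leq r$.
\end{proof}

For $j=d$ and pure dimensional $Y$, the closure of $Z_d\setminus Y$ is
the variety residual to $Y$ in the C.I. $Z_d$. This explains the name of
$\rho^j_q$.

\section{Euler obstructions of arbitrary analytic sets}
In this section we prove Theorem \ref{thm-main} and Corollary
\ref{cor-ci}. We first check that $(\ast_j)$ can always be achieved.

\begin{lemma}\label{lem-generic}
Assume that $f_1,\ldots,f_r$ generate the ideal of $Y$. For almost every
$G\in\mathrm{GL}_r(\CC)$, after replacing $f$ by $Gf$, all the sets
$Z_i\setminus Y$ are smooth and $(\ast_j)$ holds for all $j\leq d$.
\end{lemma}

\begin{proof}
The map sending $(x,G)$ to the first $i$ components of $Gf(x)$ is a
submersion on $(X\setminus Y)\times\mathrm{GL}_r(\CC)$. By Sard's
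theorem, for almost every $G$ the form $df_1\wedge\cdots\wedge df_i$ of
the new equations does not vanish on $Z_i\setminus Y$. Next choose a
smooth point of $Y$ on each irreducible component. There the
differentials of the equations span the conormal space, whose dimension
is at least $d$. So for generic $G$ the form
$df_1\wedge\cdots\wedge df_d$ is non-zero at these points, and hence on
a dense subset of $Y$.
\end{proof}

For such equations the Milnor fibers in \eqref{eq-rho} and
\eqref{eq-main} are smooth. Indeed, they are nearby fibers of functions
on the manifolds $Z_{i-1}\setminus Y$ and on their sections by $H$,
$W_\alpha$ and $H_\alpha$, and these sections are transversal when the
points and hyperplanes are generic.

\begin{definition}\label{def-adm}
Let $j\geq1$. A point $p\in Y_\alpha$ is \emph{admissible} if near $p$
there is a Whitney stratification of $Z_{j-1}$ in which $Z_j$ is a union
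of strata and $Y_\alpha$ is a stratum. For $j=0$ every point is
admissible.
\end{definition}

Generic points of $Y_\alpha$ are admissible. To see this, take a Whitney
stratification of $Z_{j-1}$ compatible with $Z_j$ and $Y_\alpha$, and
consider its strata that are open in $Y_\alpha$. We prove Theorem
\ref{thm-main} for any choice of admissible points $p_\alpha$.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Set $\phi=\psi_{f_j}(\one_{Z_{j-1}})$ if $j\geq1$, and $\phi=\one_X$ if
$j=0$. The function $\phi$ is supported on $Z_j$, and
$\phi(q)=\chi(M^j_q)$ for $q\in Y$. It equals $1$ at the points of $Z_j$
where $df_1\wedge\cdots\wedge df_j\neq0$. Hence by $(\ast_j)$ the
function $\varphi=\phi\cdot\one_Y$ satisfies
\begin{equation}\label{eq-phi}
\varphi=\phi-\one_{Z_j\setminus Y},
\end{equation}
and it equals $1$ on a dense subset of $Y$. It is constant on the
strata, so Lemma \ref{lem-DK} gives
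$\varphi=\sum_\alpha c_\alpha\Eu_{\overline{Y_\alpha}}$. If $Y_\alpha$
is open in $Y$, then $c_\alpha=1$. The closures of the open strata are
the irreducible components of $Y$. Therefore
\begin{equation}\label{eq-exp}
\varphi=\Eu_Y+\sum_{\alpha\in A'}c_\alpha\Eu_{\overline{Y_\alpha}}
+c_{\alpha_0}\one_{\{0\}}.
\end{equation}

Let $\alpha\in A'$, write $H_\alpha=\{\ell_\alpha=0\}$, and assume first
that $j\geq1$. By Whitney's condition (a), near $p_\alpha$ the slice
$W_\alpha$ is transversal to all strata of the stratification in
Definition \ref{def-adm}. So (N3) gives
\[
\phi|_{W_\alpha}=\psi_{f_j|_{W_\alpha}}(\one_{Z_{j-1}\cap W_\alpha})
\]
near $p_\alpha$. From this and Proposition \ref{prop-hyp}, applied on
$W_\alpha$, we obtain
\[
\varphi(p_\alpha)=\chi(M^j_\alpha),\qquad
\psi_{\ell_\alpha}(\phi|_{W_\alpha})(p_\alpha)
=\chi(M^j_\alpha\cap H_\alpha).
\]
These two equalities also hold for $j=0$, where all their terms are $1$.
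Corollary \ref{cor-rho}, applied to $f|_{W_\alpha}$, gives
$\psi_{\ell_\alpha}(\one_{(Z_j\setminus Y)\cap W_\alpha})(p_\alpha)
=\rho^j_\alpha$. By \eqref{eq-phi} and Lemma \ref{lem-DK} we conclude
that
\[
c_\alpha=\chi(M^j_\alpha)-\chi(M^j_\alpha\cap H_\alpha)+\rho^j_\alpha.
\]
The same computation at the origin, with the slice $X$, gives
\[
c_{\alpha_0}=\varphi(0)-\chi(M^j_0\cap H)+\rho^j_0.
\]
Evaluating \eqref{eq-exp} at the origin and cancelling $\varphi(0)$, we
obtain \eqref{eq-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ci}]
After a linear change of coordinates in $\CC^d$ we may assume that
$a=(0,\ldots,0,1)$. Then $M_{Y,q}=M^d_q$, and likewise for the linear
sections. Condition $(\ast_d)$ holds because $Z_d=Y$ is reduced. The
residual terms vanish because $r=d$.
\end{proof}

\begin{remark}\label{rem-FT}
The stratification of $Y$ in \cite[Section 6]{FT26} is obtained by
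subdividing the one induced by a Whitney stratification of
$\{(x,t)\mid f(x)=ta\}$, and this set is isomorphic to $Z_{d-1}$. Such a
subdivision is again part of a Whitney stratification of $Z_{d-1}$. By
(N3) it is $d$-adapted, and all of its points are admissible. Thus
Corollary \ref{cor-ci} contains \cite[Theorem 1.3]{FT26}.
\end{remark}

\begin{remark}
The Thom condition is also unnecessary in the description
\cite[Proposition 1.1]{FT26} of the stalks of the Verdier
specialization, if the direction is generic. The specialization of the
constant sheaf on the graph of $f$ is $\psi_t(\CC_{\mathcal X})$, where
$\mathcal X=\{(x,s,t)\mid f(x)=ts\}$. Choose a Whitney stratification of
$\mathcal X$ compatible with $\{t=0\}$. By Sard's theorem $\{s=a\}$ is
transversal to it for almost every $a$. For such $a$ and every $q\in Y$,
(N3) identifies the stalk at $(q,a)$ with the cohomology of
$B(q;\e)\cap f^{-1}(\tau a)$.
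\end{remark}

\section{Complex links and Milnor numbers}
In this section we prove Theorem \ref{thm-iomdin} and Corollary
\ref{cor-closed}. Let $J\subset\mm$ be an ideal and $g_1,\ldots,g_n$
generic linear combinations of generators of $J$. Set $V_0=X$ and
$V_k=\{g_1=\cdots=g_k=0\}$. For a constructible function $\varphi$ we
define
\begin{equation}
\Theta(J,\varphi)=\sum_{k=1}^n
\psi_{g_k}(\varphi\cdot\one_{V_{k-1}\setminus H})(0).
\end{equation}
This is additive in $\varphi$ and vanishes for $\one_{\{0\}}$.

Suppose that $J=I+\mm^N$. Then $V_{k-1}$ and $V_{k-1}\cap H$ are smooth
outside the origin. The Milnor fiber of an $m$-dimensional isolated C.I.
singularity has Euler characteristic $1+(-1)^m\mu$ \cite{Ham71}, and
$V_{n-1}\cap H=\{0\}$. So the $k$-th term of $\Theta(J,\one_X)$ is the
$k$-th term of \eqref{eq-theta}, and
\begin{equation}\label{eq-theta2}
\Theta_N(I)=\Theta(I+\mm^N,\one_X).
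\end{equation}

\begin{lemma}\label{lem-theta}
For a model with $J\SO_T=\SO_T(-\sum b_iE_i)$ we have
\[
\Theta(J,\pi_\ast\one_{T\setminus E})=\sum_{i\in C}b_i\chi_i.
\]
\end{lemma}

\begin{proof}
Write $\dv(g_k\circ\pi)=\sum b_iE_i+G_k$. By Bertini's theorem
$E+\tH+G_1+\cdots+G_n$ has simple normal crossings near $\pi^{-1}(0)$.
Set $T_1=T$ and $T_k=G_1\cap\cdots\cap G_{k-1}$. By (N1), and by (N2) on
$T_k$, the $k$-th term of $\Theta$ is $\sum_{i\in C}b_i\chi_{i,k}$,
where
\[
\chi_{i,k}=\chi\bigl((E_i^\circ\cap T_k)\setminus(G_k\cup\tH)\bigr).
\]
Since $\dim E_i<n$, we have $E_i\cap G_1\cap\cdots\cap G_n=\varnothing$.
So the sets defining $\chi_{i,1},\ldots,\chi_{i,n}$ form a partition of
$E_i^\circ\setminus\tH$, and
\begin{equation}\label{eq-part}
\chi_i=\sum_{k=1}^n\chi_{i,k}.
\end{equation}
The assertion follows.
\end{proof}

Together with Lemma \ref{lem-model}, this shows that $\Theta(J,\varphi)$
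does not depend on the generic choices. From now on we fix a log
resolution $\pi\colon T\longrightarrow X$ of $I\mm$ that is an
isomorphism outside $Y$. It is a model with $E=\pi^{-1}(Y)$, and
$I\SO_T=\SO_T(-\sum m_iE_i)$ with all $m_i>0$.

\begin{proposition}\label{prop-exact}
For every $N\geq1$ we have
\begin{equation}\label{eq-exact}
\Theta_N(I)=N\chi(L_{Y,0})+\sum_{i\in C}\min(m_i,Ns_i)\,\chi_i.
\end{equation}
\end{proposition}

\begin{proof}
Set $J=I+\mm^N$. By \eqref{eq-theta2} we have
$\Theta_N(I)=\Theta(J,\one_Y)+\Theta(J,\one_{X\setminus Y})$.

By Lemma \ref{lem-model}, $\one_Y$ is a combination of $\one_{\{0\}}$
and of functions $\varphi$ of models mapping into $Y$. On such a model
$I$ pulls back to zero, so $J$ has the same pull-back as $\mm^N$. Lemma
\ref{lem-theta} and (N2) then give
$\Theta(J,\varphi)=N\psi_\ell(\varphi)(0)$. Hence
$\Theta(J,\one_Y)=N\chi(L_{Y,0})$.

The function of our fixed model is $\one_{X\setminus Y}$, but this model
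need not resolve $J$. We modify it as in the principalization of
monomial ideals (cf.\ \cite{Gow05}). Put $t_i=m_i-Ns_i$. Call a pair
$(i,k)$ bad if $E_i\cap E_k\neq\varnothing$ and $t_i>0>t_k$. If there is
no bad pair, then $J\SO_T=\SO_T(-\sum\min(m_i,Ns_i)E_i)$.

Otherwise choose a bad pair for which $t_i-t_k$ is maximal and blow up
$E_i\cap E_k$. The strict transforms of $E_i$ and $E_k$ become disjoint,
and the exceptional divisor $F$ has $t_F=t_i+t_k$. Suppose that $(F,l)$
is a new bad pair. Then $(i,l)$ was bad and $t_F-t_l<t_i-t_l$. If
$(l,F)$ is a new bad pair, then $(l,k)$ was bad and $t_l-t_F<t_l-t_k$.
So either the maximum or the number of pairs attaining it decreases.
After finitely many steps no bad pair remains.

Each of these blow-ups preserves the function of the model and the sets
$E_l^\circ\setminus\tH$. The new set $F^\circ\setminus\tH$ lies over the
origin and is a $\CC^\ast$-bundle over $E_{ik}^\circ\setminus\tH$, so
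its Euler characteristic is zero. Applying Lemma \ref{lem-theta} to the
final model, we obtain
$\Theta(J,\one_{X\setminus Y})=\sum_{i\in C}\min(m_i,Ns_i)\chi_i$.
\end{proof}

This already proves \eqref{eq-iomdin} for $N\geq\max_{i\in C}m_i/s_i$.
Our next task is to find a threshold that does not refer to the
resolution. From now on $g_1,\ldots,g_n$ are generic linear combinations
of generators of $I$ itself, and $G_k$, $T_k$, $\chi_{i,k}$ are as in
the proof of Lemma \ref{lem-theta} for $J=I$.

\begin{definition}\label{def-polar}
For $1\leq k\leq n$ we set
\[
\Gamma_k=\{g_1=\cdots=g_{k-1}=0,\ \ell g_k\neq0,\
dg_1\wedge\cdots\wedge dg_k\wedge d\ell=0\}.
\]
The \emph{polar ratios} of $I$ are the numbers
$\ord_\gamma g_k/\ord_\gamma\ell$, where $1\leq k\leq n$ and $\gamma$ is
a branch of $\overline{\Gamma_k}$ at the origin.
\end{definition}

\begin{proposition}\label{prop-polar}
Each $\overline{\Gamma_k}$ has dimension $\leq1$ at the origin. If
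$\theta>0$ is not a polar ratio of $I$, then the number
\[
w(\theta)=\sum_{i\in C,\ m_i=\theta s_i}s_i\chi_i
\]
is zero.
\end{proposition}

\begin{proof}
Fix $k$ and work on the manifold $T_k$ of dimension $n-k+1$. We omit
$\pi$ when pulling back functions. Let $D$ be the trace of $E+G_k+\tH$
on $T_k$. Then $d\log\ell$ and $d\log g_k$ are sections of
$\Omega^1_{T_k}(\log D)$. The first has the non-zero residue $s_i$ along
$E_i$ for $i\in C$, so it vanishes nowhere near $\pi^{-1}(0)$. Let $Q$
be the quotient of $\Omega^1_{T_k}(\log D)$ by the trivial line bundle
that it spans. Then $Q$ has rank $n-k$. Let $\sigma$ be the image of
$d\log g_k$ in $Q$ and $K$ its zero set. We have
$K\setminus D=\pi^{-1}(\Gamma_k)$.

At a point $x\in K$ we have $d\log g_k=\lambda(x)\,d\log\ell$ for some
$\lambda(x)\in\CC$. Comparing residues, we find that
\begin{equation}\label{eq-res}
x\notin G_k,\qquad x\in E_i\Longrightarrow m_i=\lambda(x)s_i,\qquad
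x\in\tH\Longrightarrow\lambda(x)=0.
\end{equation}
Since all $m_i$ are positive, $K$ meets no $E_i$ with $i\notin C$, and
it does not meet $\tH\cap\pi^{-1}(0)$. After shrinking $X$ we thus have
$K\cap D\subset\pi^{-1}(0)$. So $\Gamma_k\cup\{0\}=\pi(K)\cup\{0\}$ is
analytic and meets $H$ only at the origin. This proves the first
assertion.

Let $D_\theta$ be the trace on $T_k$ of the divisor
$\sum_{i\in C,\,m_i=\theta s_i}s_iE_i$, and let $K_\theta$ be the
intersection of $K$ with its support. The set $K_\theta$ is compact. By
\eqref{eq-res}, every component of $D$ through a point of $K_\theta$
belongs to $D_\theta$. Hence near $K_\theta$ we have
\begin{equation}\label{eq-div}
\dv(\ell)=D_\theta,\qquad\dv(g_k)=\theta D_\theta,\qquad
K\setminus K_\theta=\pi^{-1}(\Gamma_k).
\end{equation}
If a branch of the closure of $\pi^{-1}(\Gamma_k)$ passed through a
point of $K_\theta$, then $\theta$ would be a polar ratio by
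\eqref{eq-div}. So $K_\theta$ is open in $K$, and the support of
$D_\theta$ has a neighborhood $U$ in which the zero set of $\sigma$ is
exactly $K_\theta$. The Euler class $c_{n-k}(Q|_U)$ is then localized on
$K_\theta$, where it is Poincar\'e dual to a class
$\kappa\in H_2(K_\theta)$. By \eqref{eq-GB} we obtain
\[
(-1)^{n-k}\sum_{i\in C,\ m_i=\theta s_i}s_i\chi_{i,k}
=\int_{D_\theta}c_{n-k}(Q)
=\bigl\langle c_1(\SO(D_\theta)),\kappa\bigr\rangle.
\]
The last number is zero, because $\SO(D_\theta)$ is trivial near
$K_\theta$ by \eqref{eq-div}. Summing over $k$ and using
\eqref{eq-part}, we get $w(\theta)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-iomdin}]
The last sum in \eqref{eq-exact} equals
$\sum_\theta\min(\theta,N)\,w(\theta)$. By Proposition \ref{prop-polar}
it is independent of $N$ once $N$ is at least every polar ratio. This
gives \eqref{eq-iomdin}.

Now let $I$ be generated by polynomials of degree $\leq\delta$. Then
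$\Gamma_k$ is open in the algebraic set defined by $g_1,\ldots,g_{k-1}$
and the $(k+1)$-minors of the Jacobian matrix of
$(g_1,\ldots,g_k,\ell)$. These polynomials have degree $\leq n\delta$.
A branch $\gamma$ of $\overline{\Gamma_k}$ lies on a one-dimensional
irreducible component of this algebraic set. By the refined B\'ezout
theorem \cite[Section 12.3]{Ful98}, that component has degree at most
$(n\delta)^{n-1}$. Since $g_k$ does not vanish identically on it, a
primitive parametrization of $\gamma$ satisfies
$\ord_\gamma g_k\leq\delta(n\delta)^{n-1}$. Hence every polar ratio is
at most $(n\delta)^n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-closed}]
Lemma \ref{lem-DK} and Theorem \ref{thm-iomdin} give
\[
\one_{\overline{Y_\beta}}=\Eu_{\overline{Y_\beta}}
+\sum_{\alpha<\beta}\bigl(1-\nu(I_{\alpha\beta})\bigr)
\Eu_{\overline{Y_\alpha}}.
\]
At the origin this reads
$\Eu_{\overline{Y_\beta}}(0)=1+\sum_{\alpha<\beta}
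(\nu(I_{\alpha\beta})-1)\Eu_{\overline{Y_\alpha}}(0)$.
Iterating and summing over the open strata, we obtain the first
assertion. For an isolated singular point, (E1) and (E3) give
$\Eu_Y(0)=\chi(L_{Y,0})=\nu(I)$.
\end{proof}

\section{Examples and limits of the formulas}\label{sec-ex}
We begin with a variety that is not Cohen--Macaulay.

\begin{example}
Let $Y=\{x=y=0\}\cup\{z=w=0\}\subset\CC^4$ and
$f=(xz+yw,\ yw,\ xw,\ yz)$. Then $(\ast_2)$ holds, and $Z_2$ is the
union of $Y$ and the planes $\{x=w=0\}$ and $\{y=z=0\}$. For $j=2$ the
strata indexed by $A'$ are the four punctured coordinate axes.

The set $Z_1\cap H$ is the cone over a smooth conic, and $f_2$ vanishes
at four points of this conic. So $\chi(M^2_0\cap H)=2(2-4)=-4$. Each of
the two residual planes meets $Y$ in two lines, so $\rho^2_0=-2$ by
Corollary \ref{cor-rho}. Along each axis $Z_1$ is smooth and $Z_2$ has a
transversal node with one residual branch. The brace in \eqref{eq-main}
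is therefore $0-2+1=-1$. Theorem \ref{thm-main} gives
\[
\Eu_Y(0)=-4+2-4\cdot(-1)=2,
\]
as expected for a union of two planes.
\end{example}

The next example illustrates Theorem \ref{thm-iomdin}.

\begin{example}
Let $I=(xy,yz,zx)$, so that $Y$ is the union of the coordinate axes in
$\CC^3$, and let $N\geq2$. The quadratic parts of $g_1$ and $g_2$ define
a smooth conic and four distinct points on it. So the first two braces
in \eqref{eq-theta} are $1+1$ and $5+3$. The third is the multiplicity
of $I+\mm^N$, which is $3N+2$ by its Newton polyhedron. Thus
$\Theta_N(I)=3N-4$ and $\Eu_Y(0)=\nu(I)=3$.
\end{example}

The following C.I. is outside the scope of \cite[Theorem 1.3]{FT26}. It
also proves assertion (iii) of the introduction.

\begin{example}
Let $f=(xu,\ xv+yz)$ on $\CC^5$. It is shown in \cite[Section 4]{FT26}
that $f$ satisfies the Thom condition in no direction. The components of
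$Y$ are the linear spaces $\{x=y=0\}$ and $\{x=z=0\}$ and the quadric
cone $\{u=xv+yz=0\}$. Hence $\Eu_Y(0)=1+1+2=4$.

Outside the origin $Y$ has normal crossings. It has three double planes,
and the $v$-axis is a triple line. Take $a=(1,0)$, so that $M_{Y,q}$ is
given by $xu=\tau$ and $xv+yz=0$. The brace in \eqref{eq-ci} is $0-2=-2$
for each double plane and $0-(-3)=3$ for the triple line.

There is one more stratum, namely the punctured $u$-axis, which lies in
the double plane $\{x=y=z=0\}$. On the slice $\{u=1\}$ the Milnor fiber
$\{x=\tau,\ \tau v+yz=0\}$ is contractible, and the Milnor fiber of a
generic hyperplane section is an annulus. So this brace is $1-0=1$.

Finally, $M_{Y\cap H,0}$ is a double cover of the complement of
$\{xu=0\}$ in a smooth quadric surface. The curve removed consists of a
pair of intersecting lines and a conic meeting this pair in two points.
So $\chi(M_{Y\cap H,0})=2(4-3)=2$, and Corollary \ref{cor-ci} gives
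\[
\Eu_Y(0)=2-\{3\cdot(-2)+3+1\}=4.
\]
The coarser partition in which the $u$-axis is not singled out is still
a Whitney stratification. For it the right-hand side of \eqref{eq-ci}
equals $5$. For a direction $a=(a_1,a_2)$ with $a_1\neq0$, a linear
change of $v$ shows that the extra line is
$\{x=y=z=0,\ a_1v=a_2u\}$. Hence no single stratification is adapted to
all generic directions.
\end{example}

We conclude with assertions (i) and (ii) of the introduction. The first
pair of varieties below comes from Pinkham's two smoothings of the cone
over the rational normal quartic \cite{Pin74}.

\begin{proposition}\label{prop-nogo}
\begin{enumerate}
\item[\rm(i)] There are isolated Cohen--Macaulay singularities
$Y_1,Y_2\subset\CC^6$ whose generic hyperplane sections are isomorphic
as embedded germs, with $\Eu_{Y_1}(0)\neq\Eu_{Y_2}(0)$.
\item[\rm(ii)] There are reduced hypersurfaces $Y_1,Y_2\subset\CC^3$
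with $\Eu_{Y_1}(0)\neq\Eu_{Y_2}(0)$ such that the Milnor fibers at the
origin of their generic linear sections of dimensions $1$, $2$ and $3$
have the same Euler characteristics.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be the cone over a projective variety $S$, and let $S_\infty$ be
a generic hyperplane section of $S$. By (E2) and (E3) we have
$\Eu_Y(0)=\int_{S\setminus S_\infty}\Eu_S\,d\chi$.

(i) Take the cones over the Veronese surface in $\PP^5$ and over
$\PP^1\times\PP^1$ embedded in $\PP^5$ by $\SO(1,2)$. Both are
Cohen--Macaulay. In both cases a generic hyperplane section is the
reduced cone in $\CC^5$ over a rational normal quartic, which is unique
up to a linear change of coordinates. The Euler obstructions are
$3-2=1$ and $4-2=2$.

(ii) Take the cones over the cuspidal cubic $y^2z=x^3$ and over the
cubic $z(xy-z^2)=0$, which has two nodes. Both curves have Euler
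characteristic $2$. The Milnor fibers are threefold covers of projective
complements, so in both cases their Euler characteristics in dimensions
$1,2,3$ are $3,-3,3$. The Euler obstruction of a curve is its
multiplicity. Hence the Euler obstructions of the cones are $2-3+1=0$
and $2-3+2=1$.
\end{proof}

For an isolated singular point, formula \eqref{eq-ci} says that
$\Eu_Y(0)$ is an invariant of the embedded germ $Y\cap H$. By
Proposition \ref{prop-nogo} (i) this is false in general, however one
assigns Milnor fibers to germs. So an extension of \eqref{eq-ci} to all
varieties needs a term that is not determined by the hyperplane section.
In Theorem \ref{thm-main} this is the residual term.

\end{document}
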